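# Long-range correlations in the stationary measure of the multispecies TASEP with unequal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-species totally asymmetric simple exclusion process in which each pair of species has its own exchange rate. For equal rates the stationary measure is a matrix product, or the output of queues in tandem, and has a finite correlation length. We prove that for $N\ge3$ every small change of the rates that is not of the additive form $a_K+b_J$ makes this length large. At every density, every translation invariant stationary measure then has correlations bounded below by a power of the distance, over a range that diverges as the perturbation vanishes. For three species with one rate lowered by any fixed amount, we obtain a power-law lower bound at all large distances, at densities that may depend on the distance. The proofs confront an exact formula for the currents with the Onsager relations.

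## 1. Introduction

The totally asymmetric simple exclusion process (TASEP) with several species is one of the few driven systems whose stationary measure is both correlated and exactly known. Derrida, Janowsky, Lebowitz and Speer [1] solved the two-species case by matrix products. Ferrari and Martin [2] obtained the measure for $N$ species from queues in tandem, and Evans, Ferrari and Mallick [3] turned the queues into matrices.

Ref. [3] closes by raising the case of rates different from one. For two species the matrix product survives for all rates (see [4]). For more species, rates depending only on the overtaking particle were proposed by Lam and Williams [5] and solved in [6, 7]. Cantini [8] showed that the model is Yang–Baxter integrable when each rate is a sum of two terms, one for each particle. Arita and Mallick [7] asked which rates can be solved by matrix products.

A more basic question is whether the steady state for general rates has short-range correlations at all. This property is assumed in nonlinear fluctuating hydrodynamics [9]. Tóth and Valkó [10] and Grisi and Schütz [11] showed that it implies Onsager relations for the currents, and it is noted in [10] that these are very restrictive for three or more conservation laws. Generic power laws are well known in anisotropic systems in higher dimensions [12]. Recent field-theoretic work predicts that they also occur in higher correlation functions of conserved systems, including one-dimensional mixtures [13, 14]. We know of no earlier proof of such behaviour for the multispecies TASEP.

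We work on $\mathbb Z$ with site variables $\tau_x\in\{1,\dots,N+1\}$, where $N+1$ denotes a hole. Neighbouring sites exchange according to
$$K\,J\to J\,K\quad\text{with rate } r_{KJ},\qquad 1\le K<J\le N+1 .$$
Put $\eta^k_x=\mathbf 1\{\tau_x\le k\}$. The *densities* of a translation invariant measure $\mu$ are $\rho_k=\mu(\eta^k_0)$. We always take $0=\rho_0<\rho_1<\dots<\rho_N<\rho_{N+1}=1$, and compact sets of densities are compact subsets of this open simplex. Below, "stationary" includes translation invariant. Every limit point of steady states on growing rings is stationary in this sense.

We measure correlations at distance $m$ by
$$\Delta_\mu(m)=\sup\ \max\Big\{\|\mu_{\mathcal A\mathcal C}-\mu_{\mathcal A}\otimes\mu_{\mathcal C}\|,\ \|\mu_{\mathcal A\mathcal B\mathcal C}-\mu_{\mathcal A\mathcal B}\,\mu_{\mathcal C|\mathcal B}\|\Big\}.$$
The supremum is over three consecutive finite intervals with $|\mathcal B|\ge m$, and the norm is total variation. The first term measures the dependence between $\mathcal A$ and $\mathcal C$. The second measures the dependence that remains when $\mathcal B$ is known. For equal rates $\Delta_\mu(m)$ decays exponentially (Proposition 3).

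Call an array $(s_{KJ})_{K<J}$ *additive* if $s_{KJ}=a_K+b_J$ for some $a,b$. Summing over rectangles shows that this holds exactly when all the numbers
$$\kappa_{il}=s_{i+1,l}-s_{i,l}-s_{i+1,l+1}+s_{i,l+1},\qquad 1\le i,\quad i+2\le l\le N,$$
vanish. For $N=2$ there is no condition.

**Theorem 1.** *Let $N\ge3$ and $r_{KJ}=1+\varepsilon s_{KJ}$, where $|s_{KJ}|\le1$ and $s$ is not additive. For each compact set $\mathcal K$ of densities there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every stationary measure $\mu$ with densities in $\mathcal K$ satisfies*
$$\Delta_\mu(m)\ge\varepsilon\,m^{-30}\qquad\text{for}\quad \log(1/\varepsilon)\le m\le\varepsilon^{-1/2000}.$$

In particular, a bound $\Delta_\mu(m)\le\xi e^{-m/\xi}$ for all $m$ forces $\xi\ge\varepsilon^{-1/2001}$ when $\varepsilon$ is small. The correlation length is finite at $\varepsilon=0$ but diverges as $\varepsilon\downarrow0$, at every density and in every direction that leaves Cantini's family. No uniqueness or ergodicity of $\mu$ is assumed.

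The second result needs no small parameter.

**Theorem 2.** *Let $N=3$ and $r_{23}=\alpha\in(0,1)$, with all other rates equal to 1. There are a compact set $\mathcal K$ of densities and a constant $C_1$ with the following property. For every large $m$ there is $\rho\in\mathcal K$ such that every stationary measure with densities $\rho$ satisfies $\Delta_\mu(m)\ge m^{-C_1}$.*

The exponents are far from optimal, and Theorem 2 does not locate the densities.

Both proofs are by contradiction. If $\Delta_\mu(m)$ is small, fugacities can be attached to $\mu$. This gives a family of almost stationary measures, whose currents must obey the Onsager relations. We then show that the currents cannot do so.

Section 2 reviews the equal-rate measure and derives the properties we need. Section 3 introduces the fugacities. Section 4 computes the currents to first order in $\varepsilon$. Sections 5 and 6 prove the two theorems, and Section 7 discusses what remains open.

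Constants $C,c>0$ may change from line to line. They may depend on $\mathcal K$, $N$, $s$ and $\alpha$, but not on $m$ or $\varepsilon$. We write $\chi(\rho)=\rho(1-\rho)$, $\chi_k=\chi(\rho_k)$ and $v_k=1-2\rho_k$.

## 2. The $N$-TASEP with Equal Rates

### 2.1 The Queueing Construction

For equal rates there is a unique ergodic stationary measure $\mu^\rho$ with densities $\rho$, and it is constructed as follows [2]. Take independent Bernoulli lines of densities $\rho_1,\dots,\rho_N$, and let queue time run from right to left. Queue $k$ has the particles of line $k$ as arrivals and those of line $k+1$ as services. A service goes to the lowest class present, including a customer who has just arrived. An unused service gets class $k+1$. The labelled line $N$ has law $\mu^\rho$.

By uniqueness, merging adjacent species gives the corresponding measure with fewer species. For the same reason, reflecting space and reversing the order of the labels maps the family $\mu^\rho$ to itself. Each $\eta^k$ is Bernoulli.

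**Proposition 3.** *For equal rates, $\Delta_{\mu^\rho}(m)\le Ce^{-cm}$.*

*Proof.* The contents of the queues form a Markov chain. The total length $q_k$ of queue $k$ is a birth and death chain with negative drift. Hence $\sum_ke^{cq_k}$ is a Lyapunov function for small $c$, and the chain is geometrically ergodic. This bounds the first term of $\Delta$.

For the second term we use the renewal property of the word $2\,3\cdots N$ (cf. [2]). Read it from the right. The output $N$ shows that queue $N-1$ is empty. If queues $k,\dots,N-1$ are empty and the next output is $k$, then this customer has just been created by an unused service of queue $k-1$ and has passed straight through. So all queues are empty after the word.

Thus $\mathcal A$ and $\mathcal C$ are conditionally independent given any $\mathcal B$ containing the word. The word has positive probability from the empty state, so $\mathcal B$ contains it with probability at least $1-Ce^{-cm}$. ∎

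### 2.2 The Measure Seen from a Pair 23

Take $N=3$ with densities $u<\rho<w$. Here we also allow $u=0$ and $w=1$. For binary sequences put $\mathsf a(z,y]=\sum_{z<x\le y}\mathsf a_x$. Write $\mathsf a\preceq\mathsf b$ if $\mathsf a(1,y]\le\mathsf b(1,y]$ for all $y\ge2$, and $\mathsf a\preceq_R\mathsf b$ if this holds for $y\le R$.

Let $\mathsf a,\mathsf b,\mathsf c$ be the three lines. By the gambler's ruin formula,
$$\mathrm P(\mathsf a\preceq\mathsf b)=\beta(u,\rho):=\frac{\rho-u}{\rho(1-u)} .$$

**Lemma 4.** *We have*
$$\mathrm P(\mathsf a\preceq\mathsf b\preceq\mathsf c)=\beta(u,\rho)\beta(\rho,w)\beta(u,w),\tag{2.1}$$
*and the event $\tau_0\tau_1=23$ has probability $(\rho-u)(w-\rho)(w-u)$. Given this event, the sites $x<0$ and $x>1$ are independent. Moreover $(\eta^2_x)_{x\ge2}$ is then distributed as an independent Bernoulli$(\rho)$ sequence $\mathsf d$ conditioned on $\mathsf a\preceq\mathsf d$.*

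*Proof.* The argument uses the discrete Burke theorem and Pitman transform, as in [15, 16].

The event $\tau_0\tau_1=23$ occurs exactly when both queues are empty after site 2, that is $\mathsf a\preceq\mathsf b\preceq\mathsf c$, and
$$\mathsf a_0=\mathsf a_1=\mathsf b_1=0,\qquad \mathsf b_0=\mathsf c_0=\mathsf c_1=1.$$
Both queues are then empty after site 0, which gives the independence of the two sides.

Let $q_y$ be the length of queue 2 after the sites $>y$. Let $\mathsf d=\eta^2$ be its departures, and put $\mathsf c'=\mathsf b+\mathsf c-\mathsf d$. The chain $q$ is reversible, and reversal exchanges $(\mathsf b,\mathsf c)$ with $(\mathsf d,\mathsf c')$. So on the sites $\ge2$ the sequences $\mathsf d,\mathsf c'$ are independent Bernoulli of densities $\rho,w$, and are independent of $q_1$. Also $q_y=(q_{y-1}+\mathsf d_y-\mathsf c'_y)^+$. On the event $\{q_1=0\}=\{\mathsf b\preceq\mathsf c\}$ this gives
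$$\mathsf b(1,y]=\mathsf d(1,y]-q_y=\min_{1\le z\le y}\big(\mathsf d(1,z]+\mathsf c'(z,y]\big).$$

Now feed $\mathsf a$ into a queue with services $\mathsf c'$. Its length is $q'_z=\sup_{y\ge z}(\mathsf a-\mathsf c')(z,y]$; call its departures $\mathsf a'$. By the last display, on $\{q_1=0\}$ the condition $\mathsf a\preceq\mathsf b$ says that $\mathsf a(1,z]+q'_z\le\mathsf d(1,z]$ for all $z\ge1$. Since $\mathsf a(1,z]+q'_z=\mathsf a'(1,z]+q'_1$, it is equivalent to $q_1'=0$ together with $\mathsf a'\preceq\mathsf d$.

By reversibility again, $\mathsf a'$ is Bernoulli$(u)$ and independent of $q'_1$. Hence, for every bounded function $F$ of $(\mathsf d_x)_{x\ge2}$,
$$\mathrm E[F;\ \mathsf a\preceq\mathsf b\preceq\mathsf c]=\beta(\rho,w)\,\beta(u,w)\,\mathrm E[F;\ \mathsf a'\preceq\mathsf d].$$
The remaining claims follow. ∎

Return to general $N$ and fix $k$. For an auxiliary binary sequence $\zeta$ define a walk by
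$$Y(0)=0,\qquad Y(x)-Y(x-1)=\zeta_x-\eta^k_x,\tag{2.2}$$
and let $V_R$ be the event that $Y(y)>0$ for $0<|y|\le R$. With $\tau$ distributed as $\mu^\rho$ and $\zeta$ an independent Bernoulli$(\rho_k)$ sequence, put
$$M_R(f)=\mathrm E\big[f(\tau_0,\tau_1)\,Y(-R)\,Y(R);\ V_R\big].$$
Here $Y$ is a symmetric lazy walk, so $M_R(1)=\chi_k^2$. Each half of $V_R$ has probability $O(R^{-1/2})$.

**Lemma 5.** *For $0\le i<k<l\le N+1$,*
$$M_R\big(\mathbf 1\{i<\tau_0\le k<\tau_1\le l\}\big)=M(\rho_i,\rho_k,\rho_l)+O(e^{-cR}),$$
*where*
$$M(u,\rho,w)=\frac{(w-u)(\rho-u)^2(w-\rho)^2}{(1-u)\,w}.$$

*Proof.* After merging species we are in the setting of Lemma 4. Given $\tau_0\tau_1=23$, the expectation factorises into a left and a right part. Positivity at site 1 requires $\zeta_1=1$. So the right factor is
$$\frac{\rho}{\beta(u,\rho)}\,\mathrm E\big[1+H;\ \mathsf a\preceq\mathsf d,\ \mathsf d\preceq_R\zeta\big],\qquad H=(\zeta-\mathsf d)(1,R].$$

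To evaluate it, give $\zeta$ a density $w'>\rho$ and condition on $\mathsf d\preceq\zeta$. On $(1,R]$ the conditioned law has density
$$\mathbf 1\{\mathsf d\preceq_R\zeta\}\,\frac{1-x^{1+H}}{1-x}\le 1+R,\qquad x=1-\beta(\rho,w').$$
Using this bound with $y$ in place of $R$, the relation $\mathsf a\preceq\mathsf d$ first fails at $y$ with conditional probability at most $(1+y)e^{-cy}$, uniformly as $w'\downarrow\rho$. By (2.1), the conditional probability of $\mathsf a\preceq_R\mathsf d$ is therefore $\beta(u,\rho)\beta(u,w')+O(e^{-cR})$.

Letting $w'\downarrow\rho$ shows that the right factor is $\rho\,\beta(u,\rho)+O(e^{-cR})$. By reflection the left factor is $(1-\rho)\beta(\rho,w)+O(e^{-cR})$. Multiplying both by the probability of $23$ gives $M$. ∎

Write $M=(w-u)F(u)G(w)$, where $F>0$ is strictly decreasing and $G>0$ is strictly increasing. Then
$$\partial_u\partial_wM=F'G-FG'+(w-u)F'G'<0\qquad\text{for all }u<\rho<w.\tag{2.3}$$

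### 2.3 Convergence to the Stationary State

Call a configuration *$T$-flat* if $|\sum_{x\in\mathcal I}(\eta^k_x-\rho_k)|\le T^{0.6}$ for all $k$ and all intervals $\mathcal I\subset[-10T,10T]$.

**Lemma 6.** *Run the equal-rate process from a $T$-flat configuration. For $1\le R\le T^{1/2}$, its law on $[-R,R]$ at time $T$ is within $CRT^{-1/10}$ of $\mu^\rho$.*

*Proof.* We use the envelope property of the TASEP [17] and a path crossing comparison as in [18].

Fix $k$ and write $\eta=\eta^k$, $\rho=\rho_k$. Define heights by $h(x)-h(x-1)=-\eta_x$ and $h_0(0)=0$. A ring of the clock at bond $(x,x+1)$ acts as
$$h(x)\mapsto\min\{h(x-1),\ h(x+1)+1\}.\tag{2.4}$$
Thus $h_T(x)=\min_y\{h_0(y)+d(y,x)\}$. Here $d(y,x)$ is the least cost of a backward path from $x$ to $y$ which, at each ring it meets, steps left at cost 0 or right at cost 1. With overwhelming probability no such path from the window moves farther than $2T$.

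Let $h^\sigma$ be a stationary TASEP of density $\sigma$ driven by the same clocks. The variance of $h^\sigma_T(0)$ is $\chi(\sigma)$ times the mean absolute displacement of a second-class particle [19], so it is at most $CT$. We need finitely many values of $\sigma$. Outside an event of probability $O(T^{-0.2})$, each of them satisfies, for $x$ in the window and $|y|\le 3T$,
$$h^\sigma_T(x)=\chi(\sigma)T+O(T^{0.6}),\qquad h^\sigma_0(y)=-\sigma y+O(T^{0.6}).$$

Let $y$ be a minimiser for $h_T(x)$. Combining $h_T\le h^\rho_T+O(T^{0.6})$ with $d(y,x)\ge h^\sigma_T(x)-h^\sigma_0(y)$ gives
$$(\sigma-\rho)\big(y+(1-2\rho)T\big)\le(\sigma-\rho)^2T+O(T^{0.6}).$$
Put $\omega=T^{-1/10}$. The choices $\sigma=\rho\pm\omega/4$ give $|y+(1-2\rho)T|\le\omega T/2$. The same argument locates the minimisers of $h^{\rho\pm\omega}$, which therefore lie on opposite sides of $y$.

Suppose that a minimiser for $h_T(x-1)$ lies to the right of a minimiser for $h'_T(x)$. The two paths then meet. Exchanging their ends gives $h_T(x)+h'_T(x-1)\le h_T(x-1)+h'_T(x)$, that is $\eta_x\ge\eta'_x$ at time $T$. So on the window, $\eta$ lies between the stationary processes of densities $\rho\pm\omega$.

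Obtain these two processes by thinning and thickening level $k$ of a copy of $\mu^\rho$. They enclose that copy as well, and they differ at a given site with probability $2\omega$. Summing over sites and over $k$ finishes the proof. ∎

## 3. Introducing Fugacities

In this section the rates are arbitrary and at most 2. We write $\mathcal L=\sum_x\mathcal L_x$ for the generator. Let $\mu$ be stationary with densities in $\mathcal K$, let $m$ be large, and suppose that
$$\Delta_\mu(m)<D,\qquad e^{-2m}\le D\le m^{-30}.\tag{3.1}$$

### 3.1 A Markov Approximation

Cut $\mathbb Z$ into *cells* of $2m$ sites. Cell $n$ consists of a left half $B_n$ and a right half $A_n$. Define a measure $\pi$ in two steps.

1. The $A_n$ are independent, with the law of $m$ consecutive sites under $\mu$.
2. Given the $A_n$, the $B_n$ are independent, with laws $\mu(B_n\mid A_{n-1},A_n)$.

In each step we mix in the uniform law with weight $D$, so that all probabilities are positive. Let $\nu$ be the resulting law of $A_n$. Each added cell uses both parts of (3.1) once. Hence
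$$\|\pi-\mu\|\le CnD\quad\text{on any } n \text{ consecutive cells}.\tag{3.2}$$

For $\theta\in\mathbb C^N$ define the transfer matrix
$$T_\theta(A,A')=\sum_B\nu(A')\,\pi(B\mid A,A')\exp\Big(\sum_k\theta_k\sum_{x\in BA'}\eta^k_x\Big).$$
It equals $\nu(A')(1+O(m|\theta|))$, so it is a small perturbation of a rank one projection. On a polydisc $|\theta|\le c/m$ it therefore has a simple leading eigenvalue $e^{2mp(\theta)}$. The normalised right and left eigenvectors $\mathsf r_\theta$, $\mathsf l_\theta$ are analytic, with $\mathsf r_\theta$ and $\mathsf l_\theta/\nu$ equal to $1+O(m|\theta|)$. For $n\ge1$,
$$T_\theta^n(A,A')=e^{2mnp(\theta)}\,\mathsf r_\theta(A)\,\mathsf l_\theta(A')\,\big(1+O(4^{-n})\big).\tag{3.3}$$

Let $\pi_\theta$ be the tilted measure. It weights a string of cells by the summands of $e^{-2mp}T_\theta$, with $\mathsf l_\theta$ and $\mathsf r_\theta$ at the two ends. If $f$ depends on boundedly many cells, then $\pi_\theta(f)$ is analytic in $\theta$ and bounded by $C\pi(|f|)$. For real $\theta$, the measure $\pi_\theta$ is a Markov chain of cells, and events separated by $n$ cells are independent up to a factor $1+O(4^{-n})$.

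The densities of $\pi_\theta$, averaged over a cell, are $\rho_k(\theta)=\partial_kp(\theta)$. We take $c$ small enough that they stay in a small neighbourhood of $\mathcal K$. By Cauchy's estimates, their derivatives of order $n$ are $O(m^n)$. The exponential Chebyshev inequality gives, for real $|\theta|\le c/2m$,
$$\pi_\theta\Big(\Big|\sum_{x\in\mathcal I}(\eta^k_x-\rho_k(\theta))\Big|>t\Big)\le C\exp\Big(-\frac{ct^2}{m|\mathcal I|}\Big).\tag{3.4}$$
From now on, "real $\theta$" means a real point of this half polydisc.

### 3.2 An Approximate Hat Relation

Stationarity of a matrix product is usually proved by writing the action of the generator as a telescoping sum of "hat" terms [20, 3]. The next lemma shows that (3.1) forces such a relation up to a small error.

**Lemma 7.** *There is a function $e_0$ of the cells $-1,0,1$, with translates $e_n$, such that $\pi(|e_0|)\le CmD$ and $\pi_\theta(e_0)=0$ on the polydisc. For real $\theta$ and local $f$,*
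$$\pi_\theta(\mathcal Lf)=\sum_n\pi_\theta(fe_n).\tag{3.5}$$
*In particular, $|\pi_\theta(\mathcal Lf)|\le C(\ell+m)D\|f\|_\infty$ if $f$ depends on $\ell$ consecutive sites.*

*Proof.* Since $\pi_\theta$ is positive and Markov, $\pi_\theta(\mathcal L_xf)=\pi_\theta(f\varphi_x)$ for a local function $\varphi_x$. This function involves only the rates and the ratio of the weights of two configurations that differ by an exchange. Exchanges conserve particle numbers, so $\varphi_x$ does not depend on $\theta$.

Let $\Psi_n$ be the sum of $\varphi_x$ over $x$ in cell $n$. It depends on the cells $n-1,n,n+1$. Let $\mathcal F_b$ be generated by the cells $-5,\dots,b$, and for $b=0,1$ put
$$\Sigma_b=\sum_{n=-6}^{b}\pi(\Psi_n\mid\mathcal F_b).$$
For $\mathcal F_b$-measurable $f$ we have $\pi(f\Sigma_b)=\pi(\mathcal Lf)$, whereas $\mu(\mathcal Lf)=0$. So (3.2) gives $\pi(|\Sigma_b|)\le CmD$.

By the Markov property, the terms with $n\le-1$ are the same in $\Sigma_0$ and $\Sigma_1$. Hence
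$$e_0:=\Sigma_1-\Sigma_0=\Psi_0+\psi_1-\psi_0,$$
where $\psi_n$ is the conditional expectation of $\Psi_n$ given the cells $n-1$ and $n$.

Taking $f=1$ shows that $\pi_\theta(\Psi_0)=0$. So $\pi_\theta(e_0)=0$ for real $\theta$, and for complex $\theta$ by analyticity. In $\pi_\theta(\mathcal Lf)=\sum_n\pi_\theta(f\Psi_n)$ we may replace $\Psi_n$ by $e_n$, because the $\psi_n$ telescope and the two end terms have the same limit by mixing. Mixing also gives the last bound. ∎

By finite speed of propagation, the evolution of $f$ for a time $t\le T$ is a sum of local functions $f_n$, $n\ge0$. Here $f_n$ depends on $\ell+C(T+n)$ sites and has norm at most $Ce^{-n}\|f\|_\infty$. Thus, for $T\ge m$, running the dynamics for time $T$ changes $\pi_\theta$ on $\ell$ sites by at most $CDT(T+\ell)$.

If the rates are $1+O(\varepsilon)$, the same bound holds for the equal-rate dynamics, with $D$ replaced by $D+\varepsilon$. Combining this with (3.4) and Lemma 6 gives, for $T\ge\max(R^2,m^{20})$ and real $\theta$,
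$$\|\pi_\theta-\mu^{\rho(\theta)}\|\le C\big(RT^{-1/10}+(D+\varepsilon)T^2\big)\quad\text{on any } 2R+1 \text{ consecutive sites}.\tag{3.6}$$

### 3.3 The Onsager Relations

The current of $\eta^k$ across $(x,x+1)$ is $I^k_x=r_{\tau_x\tau_{x+1}}\mathbf 1\{\tau_x\le k<\tau_{x+1}\}$, so that $\mathcal L\eta^k_x=I^k_{x-1}-I^k_x$. Let $j_k(\theta)$ be the average of $\pi_\theta(I^k_x)$ over a cell. The following is a quantitative form of the symmetry of [10, 11].

**Lemma 8.** *For real $\theta$, $|\partial_aj_b-\partial_bj_a|\le Cm^9D$.*

*Proof.* Write $\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf+\Gamma(f,g)$. For $|y-x|\le m^3$, Lemma 7 gives
$$\mathrm{Cov}(\mathcal L\eta^a_x,\eta^b_y)+\mathrm{Cov}(\eta^a_x,\mathcal L\eta^b_y)+\pi_\theta\big(\Gamma(\eta^a_x,\eta^b_y)\big)=O(m^3D).$$
For larger $|y-x|$ the left side is $O(4^{-|y-x|/2m})$, which is negligible.

Multiply by $y-x$, sum over $y$, and average over $x$ in a cell. An exchange at a bond contributes equally to $\Gamma(\eta^a_x,\eta^b_{x+1})$ and to $\Gamma(\eta^a_{x+1},\eta^b_x)$, so the $\Gamma$ terms cancel. Summation by parts leaves the average of
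$$\sum_y\mathrm{Cov}(\eta^a_x,I^b_y)-\sum_y\mathrm{Cov}(I^a_x,\eta^b_y),$$
which is $\partial_aj_b-\partial_bj_a$. ∎

We shall need to differentiate estimates of this kind.

**Lemma 9.** *Let $F$ be analytic and bounded by $Cm^2$ on the polydisc. Suppose that $|F|\le\delta_0$ for real $\theta$, where $\delta_0\ge e^{-3m}$. Then its derivatives of order $n\le2$ are at most $Cm^{3n}\delta_0$ for real $|\theta|\le c/4m$.*

*Proof.* On a real segment of length of order $1/m$, the Taylor polynomial of degree $Cm$ approximates $F$ within $\delta_0$. By Markov's inequality for polynomials, each derivative costs a factor $O(m^2\cdot m)$. Mixed derivatives follow by polarisation. ∎

## 4. The Currents to First Order

In this section and the next we take the setting of Theorem 1. We suppose, for a contradiction, that $\Delta_\mu(m)<D=\varepsilon m^{-30}$ for some $m$ in the stated range. Then (3.1) holds for small $\varepsilon$. Define
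$$\Phi_k(\rho)=\frac1{\chi_k}\sum_{K\le k<J}s_{KJ}\Big[M_{K-1,J}-M_{K,J}-M_{K-1,J-1}+M_{K,J-1}\Big],\tag{4.1}$$
where $M_{i,l}=M(\rho_i,\rho_k,\rho_l)$. Note that $M_{i,l}=0$ if $i=k$ or $l=k$.

**Proposition 10.** *For real $\theta$,*
$$j_k(\theta)=\chi(\rho_k(\theta))+\varepsilon\,\Phi_k(\rho(\theta))+O(\varepsilon m^{-11}).$$

### 4.1 An Exact Formula

Fix $k$ and $\theta$. Put $\delta=\varepsilon^2$ and $L=\lfloor\varepsilon^{-8}\rfloor$. Let $\tau$ have law $\pi_\theta$, shifted uniformly at random. Let $\zeta$ be an independent Bernoulli sequence of density $\rho_k+\delta$. The walk $Y$ of (2.2) then has drift $\delta$.

We apply the generator to the queue length
$$Q=-\min_{0\le y\le L}Y(y).$$
The calculation is a form of the skew time reversibility of the TASEP (see [21]).

A jump of $\eta^k$ across $(x,x+1)$ with $x\ge1$ raises $Y(x)$ by one and changes no other value. A jump across $(0,1)$ lowers every $Y(y)$ with $y\ge1$ by one. Therefore
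$$\mathcal LQ=I^k_0-\sum_{x=0}^LI^k_x\,\mathbf 1\{x\text{ is the only minimiser of }Y\text{ on }[0,L]\}.\tag{4.2}$$
The same identity holds for the leftward TASEP acting on $\zeta$, which preserves the law of $\zeta$.

Let $U_x$ be the event that $x$ is the only minimiser on $[0,\infty)$. By (3.4), using $U_x$ in (4.2) changes expectations by $O(\delta)$. Each level has exactly one last visit by $Y$, so these visits have density $\delta$. Hence
$$\mathrm P(U_x)\le\delta.\tag{4.3}$$

For $x\ge1$, the event $U_x$ forces $\eta^k_x\eta^k_{x+1}=10$ and $\zeta_x\zeta_{x+1}=01$, so both jumps are possible. Taking expectations in the two versions of (4.2) gives
$$\sum_{x\ge1}\mathrm P(U_x)=\chi_k+O(\delta),\tag{4.4}$$
$$j_k=\chi_k+\varepsilon\sum_{x\ge1}\mathrm E\big[s_{\tau_x\tau_{x+1}};U_x\big]+\mathrm E[\mathcal LQ]+O(\delta).\tag{4.5}$$
The current is thus determined by the two species found at the minimum of $Y$.

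### 4.2 Random Walk Estimates

**Lemma 11.** *There is $\gamma\in(0,C\delta]$ such that the following hold for integers $1\le a\le1/\varepsilon$ and each value of the shift.*

1. *Given the sites $\le x$, the probability that $Y$ stays above $Y(x)-a$ to the right of $x$ is $\gamma\,(a+O(m))$.*
2. *Given the sites $>x$, the mean distance to the first point left of $x$ where $Y=Y(x)-a$ is $(a+O(m))/\delta$.*

*Proof.* Let $\theta+\gamma$ denote $\theta$ with $\gamma$ added to its $k$th coordinate. The function
$$p(\theta+\gamma)-p(\theta)+\log\mathrm E\,e^{-\gamma\zeta_0}$$
vanishes at $\gamma=0$, has slope $-\delta$ there, and has second derivative at least $c$. So it has a root $\gamma\in(0,C\delta]$.

For this $\gamma$, the process $e^{-\gamma Y}\mathsf r_{\theta+\gamma}(A_n)/\mathsf r_\theta(A_n)$, observed at the ends of cells, is a martingale. The ratio of eigenvectors is $1+O(\gamma m)$. Stop at the first cell end after the level is reached. This shows that the level is reached with probability $e^{-\gamma a}(1+O(\gamma m))$, which gives (1).

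Going leftwards, $Y$ has drift $-\delta$. By (3.3), after the drift is removed it differs from a martingale by $O(m)$. Optional stopping gives (2). ∎

### 4.3 The Error Term

**Lemma 12.** $|\mathrm E[\mathcal LQ]|\le Cm^{13}D$.

*Proof.* Fix the shift. By (3.5) we must bound $\sum_n\mathrm E[Qe_n]$. Let $\Lambda_n=(x_-,x_+]$ be the union of the cells within distance $m^3$ of cell $n$. It has $S=O(m^4)$ sites. Put $Z_n=Y(x_+)-Y(x_-)$.

Condition on everything outside $\Lambda_n$ and on its last half cell of $\tau$. We claim that, for every $z$,
$$\big|\mathrm E[e_n;\ Z_n=z\mid\cdots]\big|\le Ce^{-cm^2}mD.\tag{4.6}$$
To see this, consider $\mathrm E[e_ne^{\mathrm itZ_n}\mid\cdots]$.

- For $|t|\le c/2m$, the factor $e^{\mathrm itZ_n}$ replaces $\theta_k$ by $\theta_k-\mathrm it$, which does not increase the modulus of the leading eigenvalue. Apply (3.3) on both sides of $e_n$. The main term vanishes because $e_n$ has mean zero for complex $\theta$. The rest is $O(4^{-m^3}mD)$.
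- For $c/2m\le|t|\le\pi$, the variables $\zeta$ supply a factor $e^{-cSt^2}\le e^{-cm^2}$.

Fourier inversion gives (4.6). Since $L\le e^{8m}$, a function bounded by $L$ that depends on $\Lambda_n$ only through $Z_n$ makes a negligible contribution, even after summing over $O(L)$ values of $n$.

The terms with $\Lambda_n$ disjoint from $[0,L]$ have a negligible sum, by mixing. There are $O(m^3)$ terms in which $\Lambda_n$ contains an end of $[0,L]$. In these, $Q$ is within $S$ of a function of the sites outside $\Lambda_n$. Together they contribute $O(m^3S\,mD)$.

In the remaining terms, let $Q_n$ be defined like $Q$, but with the minimum taken over $[0,x_-]\cup[x_+,L]$. It depends on $\Lambda_n$ only through $Z_n$, so its contribution is negligible. Moreover $0\le Q-Q_n\le S$, and $Q=Q_n$ outside the event
$$G_n=\{Y\ge Y(x_-)-S\text{ on }[0,x_-]\}\cap\{Y\ge Y(x_+)-S\text{ on }[x_+,L]\}.$$
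This event depends only on the sites outside $\Lambda_n$. Hence $|\mathrm E[(Q-Q_n)e_n]|\le CS\,mD\,\mathrm P(G_n)$.

If $x_+>L/2$, the first event in $G_n$ has negligible probability by (3.4). Otherwise the second has probability $O(S\delta)$, by Lemma 11(1) and (3.4). The probabilities of the first event sum over $n$ to $O(S/\delta)$, by Lemma 11(2). Thus $\sum_n\mathrm P(G_n)\le CS^2$, and the total is $O(S^3mD)=O(m^{13}D)$. ∎

### 4.4 Proof of Proposition 10

Put $R=m^{24}$, and let $f$ be a bounded function of two labels. By (4.3), the terms with $x<R$ in $\sum_x\mathrm E[f(\tau_x,\tau_{x+1});U_x]$ sum to $O(R\delta)$.

In each other term, translate $x$ to the origin and condition on the shift and on the sites in $(-R,R]$. The two sides are then independent. On the right the walk must stay positive for ever. On the left it must stay positive for $x$ steps, and summing over $x\ge R$ gives the mean time to reach zero. By Lemma 11,
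$$\sum_{x\ge1}\mathrm E[f;U_x]=\frac\gamma\delta\,\mathrm E\big[f(\tau_0,\tau_1)\,(Y(-R)+O(m))\,(Y(R)+O(m));\ V_R\big]+O(R\delta).$$

Apply (3.6) with $T=m^{830}$. Since $\varepsilon\le m^{-2000}$, the law of $(\tau,\zeta)$ on the window is within $O(m^{-59})$ of the law used to define $M_R$. The integrand is $O(R^2)$, so changing the law costs $O(m^{-11})$. The terms $O(m)$ then cost $O(mR^{-1/2})=O(m^{-11})$. Therefore
$$\sum_{x\ge1}\mathrm E[f;U_x]=\frac\gamma\delta\big(M_R(f)+O(m^{-11})\big)+O(R\delta).$$

Taking $f=1$ and using (4.4) gives $\gamma/\delta=1/\chi_k+O(m^{-11})$. Now take $f=s$. By Lemma 5 and inclusion–exclusion, $M_R(s)=\chi_k\Phi_k+O(e^{-cR})$. Substituting in (4.5) and using Lemma 12 proves the proposition. ∎

## 5. Proof of Theorem 1

Write $p_{ab}$ and $p_{abd}$ for the derivatives of $p$ at $\theta=0$. They are $O(m)$ and $O(m^2)$ respectively. The diagonal entry $p_{aa}$ is the variance per site of $\eta^a$ under $\pi$, and $\pi$ has dependence range $O(m)$. Since $\eta^a$ is Bernoulli under $\mu^\rho$, (3.6) gives
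$$p_{aa}=\chi_a+o(1),$$
where $o(1)$ refers to $\varepsilon\to0$, which forces $m\to\infty$.

Apply Lemma 9 to the errors in Lemma 8 and Proposition 10. It shows that the function
$$(v_b-v_a)\,\partial_a\partial_bp+\varepsilon\big[\partial_a(\Phi_b\circ\rho)-\partial_b(\Phi_a\circ\rho)\big]\tag{5.1}$$
and its first derivatives are $O(\varepsilon m^{-5})$ at $\theta=0$.

Let $a\ne b$, so that $v_b-v_a$ is bounded away from zero. Then (5.1) gives $p_{ab}=O(\varepsilon m)$, and its derivatives give $p_{abd}=O(\varepsilon m^2)$ for every $d$.

Now let $a,b,d$ be distinct, and differentiate (5.1) in $\theta_d$. Write $\Phi_{b,ad}=\partial^2\Phi_b/\partial\rho_a\partial\rho_d$. By the bounds just obtained,
$$\partial_d\partial_a(\Phi_b\circ\rho)=\Phi_{b,ad}\,p_{aa}p_{dd}+O(\varepsilon m^2),$$
and the derivative of $v_b-v_a$ contributes $O(\varepsilon^2m^2)$. Hence
$$(v_b-v_a)\,p_{abd}+\varepsilon\,\chi_d\big(\Phi_{b,ad}\,\chi_a-\Phi_{a,bd}\,\chi_b\big)=o(\varepsilon).\tag{5.2}$$

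Choose $i,l$ with $\kappa_{il}\ne0$ and put $k=i+1$, so that $i<k<l$. Besides $\rho_b$, each term of $\Phi_b$ in (4.1) involves at most one density below $\rho_b$ and at most one above it. Therefore
$$\Phi_{i,kl}=0,\qquad\Phi_{l,ik}=0,\qquad\Phi_{k,il}=\frac{\kappa_{il}}{\chi_k}\,\partial_u\partial_wM(\rho_i,\rho_k,\rho_l).$$

With $(a,b,d)=(i,l,k)$, equation (5.2) gives $p_{ikl}=o(\varepsilon)$. With $(a,b,d)=(i,k,l)$ it then gives $\Phi_{k,il}=o(1)$. But by (2.3), $\Phi_{k,il}$ is bounded away from zero on compact sets. This contradiction proves Theorem 1. ∎

## 6. Three Species with One Slow Exchange

We now prove Theorem 2. Suppose that it fails. Then for every compact $\mathcal K$ and every $C_1$ there are arbitrarily large $m$ such that each $\rho\in\mathcal K$ carries a stationary measure with $\Delta(m)<D=m^{-C_1}$.

Choose one such measure for each $\rho$, and let $j(\rho)$ be its mean current $I^2_0$. The signs $\approx$ and $\lesssim$ will allow errors $O(m^{-B})$, where $B$ can be made as large as we wish by increasing $C_1$. By Lemma 9, relations $\approx$ between our analytic functions of $\theta$ may be differentiated.

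The pair $(\eta^1,\eta^3)$ is an autonomous two-species TASEP with equal rates. So (3.6) holds for this pair with $\varepsilon=0$.

### 6.1 Bounds on the Current

Let the clocks ring at rate 1, and call each ring *strong* with probability $\alpha$. Accept a ring if it is strong or if it moves $\eta^1$ or $\eta^3$. The heights of $\eta^1$, $\eta^2$ and $\eta^3$ all evolve by (2.4) at the accepted rings. This evolution preserves order and commutes with minima.

Let $T$ be a large power of $m$, with $C_1$ much larger still, and start from one of the measures $\pi_\theta$. With probability $1-o(1)$, the height $h$ of $\eta^2$ satisfies
$$h_T(x)=j_2(\theta)\,T-\rho_2(\theta)\,x+O(T^{0.9}),\qquad|x|\le2T.\tag{6.1}$$
Indeed, by (3.4) and near stationarity, $h_0$ and $h_T$ have slope $-\rho_2$ up to errors $O(T^{0.8})$ on $|x|\le T^{3/2}$. Each $h_T(x)-h_0(x)$ has mean $j_2T+o(1)$ and second moment $O(T^2)$. Averaging it over order $T^{1/2}$ points spaced $10T$ apart leaves a variance $O(T^{3/2})$. This proves (6.1). The same estimate holds for $\eta^1$ and $\eta^3$, with currents $\chi_1$ and $\chi_3$.

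By (3.6), measures with the same $(\rho_1,\rho_3)$, up to $O(D)$, can be coupled so that $(\eta^1,\eta^3)$ agree on $[-10T,10T]$ with probability $1-o(1)$. They then accept the same rings in the relevant region. Order preservation and (6.1) give
$$j_2(\theta)\approx j(\rho(\theta)),\qquad\alpha\chi_2\lesssim j(\rho)\lesssim\chi_2.\tag{6.2}$$
The two inequalities come from comparison with a TASEP that uses only the strong rings, or all rings.

Now fix $\rho_1,\rho_3$ and regard $j$ as a function of $\sigma=\rho_2$. Give it the values $\chi_1$ and $\chi_3$ at the ends. If $\sigma_1<\sigma<\sigma_2$, then $-\sigma x\ge\min(-\sigma_1x,-\sigma_2x)$. Evolve both sides, and evaluate at the point where the two lines on the right cross at time $T$. This shows that $j(\sigma)$ lies above the chord between $\sigma_1$ and $\sigma_2$, up to the allowed error. We use this only when $\sigma_1=\rho_1$ or $\sigma_2=\rho_3$. Together with (6.2), it gives
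$$-(\rho_2-\rho_1)(\rho_3-\rho_2)\lesssim j(\rho)-\chi_2\lesssim0,\tag{6.3}$$
and, for $\sigma<\sigma'$,
$$(1-\rho_3-\sigma)(\sigma'-\sigma)\lesssim j(\sigma')-j(\sigma)\lesssim(1-\rho_1-\sigma')(\sigma'-\sigma).\tag{6.4}$$

Consider $\rho^*=(\omega,\tfrac12,1-\omega)$. As $\omega\to0$, any limit of stationary measures with these densities is a stationary measure of the one-species TASEP on the labels $2,3$. It is therefore a mixture of Bernoulli measures [22, Ch. VIII], whose current is at most $\alpha/4$. So we can fix $\omega<\alpha/8$ such that every stationary measure at $\rho^*$ has current at most $(1+\alpha)/8$. By this bound and (6.2), both inequalities in (6.3) hold at $\rho^*$ with a fixed positive margin.

### 6.2 The Onsager Relations Produce a Plane

Build $\pi_\theta$ from the measure chosen at $\rho$. By (3.6), $j_k\approx\chi_k$ and $\partial_k^2p\approx\chi_k$ for $k=1,3$. Lemma 8 then gives
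$$\partial_1\partial_3p\approx0,\qquad\partial_kj_2\approx\partial_2j_k\approx v_k\,\partial_k\partial_2p\quad(k=1,3).$$

Put $a=\partial_1\partial_2p/\chi_1$ and $b=\partial_3\partial_2p/\chi_3$. Both are $O(m)$. We have $\partial_1^2\partial_2p\approx v_1\partial_1\partial_2p$ and $\partial_1\partial_2\partial_3p\approx0$. So $\partial_1a\approx\partial_3a\approx0$, and likewise for $b$. On $\theta_2=0$, therefore, $a$ and $b$ are approximately constant, and
$$d\rho_2\approx a\,d\rho_1+b\,d\rho_3,\qquad dj_2\approx a\,d\chi_1+b\,d\chi_3 .$$
By (6.2), there is thus a piece of plane $\rho_2=a\rho_1+b\rho_3+\text{const}$ through $\rho$ on which
$$j\approx a\chi_1+b\chi_3+\text{const}.\tag{6.5}$$
It covers a disc of radius $c/m$ in the variables $(\rho_1,\rho_3)$.

These pieces fit together. Let $\rho'$ lie on the piece through $\rho$, with $(\rho_1,\rho_3)$ changed by at most $m^{-2}$, and let $a',b'$ be the slopes of its own piece. Starting from $\rho'$, increase $\rho_1$ by $t=m^{-2}$ along each of the two pieces. At the two end points, $\rho_2$ differs by $(a-a')t$ and $j$ differs by approximately $(a-a')t\,(1-2\rho'_1-t)$.

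By (6.4), however, the slope of $j$ in $\rho_2$ is smaller than $1-2\rho_1'-t$ by at least $c$. Hence $a'\approx a$. The other half of (6.4) gives $b'\approx b$. After $O(m^2)$ steps, (6.5) holds on the whole intersection of the plane through $\rho^*$ with any given convex compact subset of the interior of $\mathcal K$ that contains $\rho^*$.

The slopes of this plane remain bounded as $m\to\infty$, once $\mathcal K$ is large. If $|a|\to\infty$, a vanishing change of $\rho_1$ would move $\rho_2$ across most of $(\omega,1-\omega)$. By (6.5), $j$ would change by about $(1-2\omega)^2>1/4$, contrary to (6.2). The same applies to $b$.

Let $m\to\infty$, and then let $\mathcal K$ exhaust the simplex. Along a subsequence we obtain a plane $\rho_2=a\rho_1+b\rho_3+a_0$ through $\rho^*$. On it, $j-\chi_2$ converges to a function
$$E=\rho_2^2-a\rho_1^2-b\rho_3^2+\text{const}.$$
Throughout the section of the simplex by this plane,
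$$-(\rho_2-\rho_1)(\rho_3-\rho_2)\le E\le0,\tag{6.6}$$
and both inequalities are strict at $\rho^*$.

### 6.3 No Such Plane Exists

The section is a polygon with at least three sides, which lie in different faces of the simplex. So one side lies in the face $\rho_1=\rho_2$ or in the face $\rho_2=\rho_3$. By reflection symmetry we may assume the first.

Along that side $E=0$ by (6.6), and $(\rho_1,\rho_3)$ moves in the direction $(b,1-a)$. The quadratic term of $E$ must vanish, which gives
$$b\,(1-a)\,(a+b-1)=0.$$
There are three cases.

1. *$b=0$.* Then $E$ does not depend on $\rho_3$. Lowering $\rho_3$ to $\rho_2$ shows that $E(\rho^*)=0$.
2. *$a+b=1$ and $b\ne0$.* Both $\rho_1-\rho_3$ and $\rho_1^2-\rho_3^2$ are constant along the side. Hence $\rho_1=\rho_3$ there, and $a_0=0$. Then $E=-(\rho_2-\rho_1)(\rho_3-\rho_2)$ identically.
3. *$a=1$ and $b\neq0$.* The plane contains the direction $(1,1,0)$, so the section also has a side in $\rho_2=\rho_3$. The mirror condition $a(1-b)(a+b-1)=0$ gives $b=1$. Then $E=-2(\rho_2-\rho_1)(\rho_3-\rho_2)$.

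Each case contradicts the strict form of (6.6) at $\rho^*$. This proves Theorem 2. ∎

## 7. Discussion

The solution of [2, 3] rests on stable queues that are emptied by a renewal word. The proof of Proposition 3 shows that any representation of this kind makes $\Delta_\mu$ decay exponentially. By Theorem 1, no such representation with bounds uniform in $\varepsilon$ exists in a non-additive direction, at any density. By Theorem 2, none exists with bounds locally uniform in the densities when $r_{23}$ alone is lowered. This gives a negative answer, for non-additive perturbations and this class of solutions, to the classification question of [7]. It does not exclude matrix products that lack these properties.

The obstruction in Section 5 needs three distinct conserved densities, and its coefficient is $\kappa_{il}$. This agrees with the solvability of the two-species model for all rates. It also recovers the additive form of [8] from the decay of correlations, without using the Yang–Baxter equation. We have made no claim about correlations for additive perturbations.

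Several questions remain open. We expect that for fixed non-additive rates the power law persists at all distances and at almost every density. Theorem 1 gives every density but a finite range of distances, while Theorem 2 gives all large distances but not every density. Our bounds also do not say which of the two terms in $\Delta_\mu$ is large. The form of (5.2) suggests a three-point function decaying as the inverse square of the distance, as predicted for one-dimensional mixtures in [13]. Proving this exponent would require control of the stationary measure beyond the scales reached here.

## References

[1] B. Derrida, S. A. Janowsky, J. L. Lebowitz and E. R. Speer, J. Stat. Phys. 73 (1993) 813.

[2] P. A. Ferrari and J. B. Martin, Ann. Probab. 35 (2007) 807.

[3] M. R. Evans, P. A. Ferrari and K. Mallick, J. Stat. Phys. 135 (2009) 217; arXiv:0807.0327.

[4] R. A. Blythe and M. R. Evans, J. Phys. A 40 (2007) R333.

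[5] T. Lam and L. Williams, Exp. Math. 21 (2012) 189.

[6] A. Ayyer and S. Linusson, Adv. Appl. Math. 57 (2014) 21.

[7] C. Arita and K. Mallick, J. Phys. A 46 (2013) 085002.

[8] L. Cantini, arXiv:1602.07921.

[9] H. Spohn, J. Stat. Phys. 154 (2014) 1191.

[10] B. Tóth and B. Valkó, J. Stat. Phys. 112 (2003) 497.

[11] R. Grisi and G. M. Schütz, J. Stat. Phys. 145 (2011) 1499.

[12] P. L. Garrido, J. L. Lebowitz, C. Maes and H. Spohn, Phys. Rev. A 42 (1990) 1954.

[13] J. Metzger, Y. Kafri, M. Kardar and J. Tailleur, arXiv:2606.14651.

[14] F. De Luca, M. E. Cates and C. Nardini, arXiv:2606.14483.

[15] J. Hsu and P. J. Burke, IEEE Trans. Commun. 24 (1976) 358.

[16] W. König, N. O'Connell and S. Roch, Electron. J. Probab. 7 (2002), no. 5.

[17] T. Seppäläinen, Ann. Probab. 27 (1999) 361.

[18] E. Cator and L. P. R. Pimentel, Stochastic Process. Appl. 125 (2015) 538.

[19] M. Balázs and T. Seppäläinen, J. Stat. Phys. 127 (2007) 431.

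[20] H. Hinrichsen, S. Sandow and I. Peschel, J. Phys. A 29 (1996) 2643.

[21] K. Matetski, J. Quastel and D. Remenik, Acta Math. 227 (2021) 115.

[22] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
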